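\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\PMH}{\mathsf{P}_{\mathrm{MH}}}
\newcommand{\Pcpm}{\mathsf{P}_{\mathrm{cpm}}}
\newcommand{\Pk}{\mathsf{P}_{\kappa}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\alphabar}{\overline{\alpha}}

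\title{The $T^{3/2}$ law for the correlated pseudo-marginal algorithm:
variance bounds, an exact limit and optimal tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Correlating successive likelihood estimates is believed to reduce the cost of pseudo-marginal inference from $T$ observations from order $T^2$ to order $T^{3/2}$. The belief rests on a weak limit, heuristic arguments and experiments, none of which controls the asymptotic variance of the algorithm that is actually run. We prove the $T^{3/2}$ law for regular random-effects models. With $N$ importance samples per observation and a suitable correlation, the asymptotic variance is of order $1+T/N^2$, and no correlation does better. We then find its exact limiting form, and hence the constant in the optimal cost and the tuning that attains it. For a posterior mean, $N$ should be chosen so that the asymptotic variance is twice its value for $\sqrt T\ll N\ll T$. For other functions the weak limit can give the wrong asymptotic variance, even when $N\gg\sqrt T$.
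\end{abstract}

\section{Introduction}

The pseudo-marginal Metropolis--Hastings algorithm \citep[PMMH,][]{AR2009} samples from a posterior using only an unbiased estimator of the likelihood. The standard tuning advice keeps the variance of the log-estimator \citep{DPDK2015,STRR2015}, or more robustly the relative variance of the estimator \citep{She2024}, at a value of order one. With $T$ observations this takes $N\propto T$ samples per observation, so an iteration costs order $T^2$.

The correlated pseudo-marginal algorithm \citep[CPM,][]{DDP2018,DLKS2015} changes the random numbers behind the estimator only slightly at each iteration. The acceptance rate can then be maintained with a far smaller $N$, but the random numbers mix slowly. For random-effects models, \citet{DDP2018} argues that the two effects balance at $N\propto\sqrt T$, which gives a cost of order $T^{3/2}$. To our knowledge it has not been proved that this choice keeps asymptotic variances bounded, nor that every other choice is at least as expensive.

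The obstacle is the dependence of the noise on the parameter. Explicit variance bounds, including the bound for CPM in \citet{She2024}, usually assume this dependence away. We shall see that it is precisely what creates the threshold at $\sqrt T$. We therefore study the full chain, which consists of the parameter and all $TN$ auxiliary variables.

There are three main contributions.
\begin{enumerate}
\item We prove matching upper and lower bounds of order $1+T/N^2$ on the asymptotic variance (Theorems \ref{thm.upper} and \ref{thm.lower}). The lower bound covers every $N$ and every correlation in $[0,1)$, and a version of it covers every proposal density for the parameter.
\item We find the exact asymptotic form of the variance below, at and above the threshold (Theorem \ref{thm.limit}). It consists of the variance under the known weak limit of the chain and two further terms. One of these can persist when $N\gg\sqrt T$.
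\item We deduce that the minimal cost is $\{C_*+o(1)\}T^{3/2}$, and we identify $C_*$ and the optimal tuning (Corollary \ref{cor.cost}). The quantity optimised is the asymptotic variance of the implemented algorithm, multiplied by its cost per iteration.
\end{enumerate}

\section{Background}

\subsection{Kernels and acceptance probabilities}

The parameter $\theta$ lies in an open convex set $\Theta\subseteq\R^d$, and the data sequence $y_1,y_2,\dots$ is fixed. In a random-effects model the likelihood is $\prod_{t=1}^Tp(y_t|\theta)$, and each factor is estimated by averaging $N$ importance weights. A weight is a function of a standard Gaussian vector $z$, whose law we call $\gamma$. Let $w_{t,\theta}(z)$ be the weight divided by $p(y_t|\theta)$, so that $\gamma(w_{t,\theta})=1$. The auxiliary variables $u=(u_{ti})_{t\le T,i\le N}$ have law $m:=\gamma^{\otimes TN}$, and we call $(u_{ti})_{i\le N}$ the $t$th \emph{block}. Set
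\[
W_{t,\theta}(u):=\frac1N\sum_{i=1}^Nw_{t,\theta}(u_{ti}),\qquad
W_\theta:=\prod_{t=1}^TW_{t,\theta},\qquad
\nu_\theta(\md u):=W_\theta(u)m(\md u).
\]
Given a centring point $\thetahat_T$, we use the coordinate $x=\sqrt T(\theta-\thetahat_T)$, which ranges over a set $\cX_T$ and has posterior density $\pi_T$. We use $x$ and $\theta$ interchangeably as subscripts. The symbol $\dot w$ always denotes the gradient with respect to $\theta$.

Let $\rho=e^{-\delta}\in[0,1)$. Each $u_{ti}$ is moved independently by a kernel $K=K_\delta=e^{\delta L}$ of one of two types:
\begin{itemize}
\item The \emph{Crank--Nicolson} move of \citet{DDP2018} is $z'=\rho z+\sqrt{1-\rho^2}\,Z$ with $Z\sim\gamma$. Here $L=\sum_j(\partial_j^2-z_j\partial_j)$.
\item The \emph{random refresh} keeps $z$ with probability $\rho$ and otherwise redraws it from $\gamma$. Here $Lk=\gamma(k)-k$. This is a relative of the block update of \citet{TKQV2016}.
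\end{itemize}
All results hold for both types. Write $\bK=\bK_\delta$ for the resulting kernel on $u$, or on one block. It is self-adjoint in $L^2(m)$, and on centred functions its spectrum lies in $[0,\rho]$. Inverses such as $(-L)^{-1}$ are always taken on centred functions.

Let $q$ be a continuous, positive and symmetric density on $\R^d$. We consider three reversible kernels, each of which proposes $x'$ from $q(x'-x)$.
\begin{itemize}
\item $\PMH$ targets $\pi_T$ and has acceptance probability $1\wedge\pi_T(x')/\pi_T(x)$.
\item $\Pcpm$ targets $\pi_T(x)\md x\,\nu_x(\md u)$. It also proposes $u'\sim\bK(u,\cdot)$, and has acceptance probability
\[
\alpha_{\mathrm{cpm}}:=1\wedge\frac{\pi_T(x')W_{x'}(u')}{\pi_T(x)W_x(u)}.
\]
The case $\rho=0$ is PMMH.
\item $\Pk$, the penalty method of \citet{CD1999}, targets the Gaussian limit $\pi$ of $\pi_T$. It draws an independent $R\sim\mathsf N(-\kappa^2/2,\kappa^2)$ and has acceptance probability $\alpha_\kappa:=1\wedge\{e^R\pi(x')/\pi(x)\}$.
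\end{itemize}
It is convenient to describe the tuning $(N,\rho)$ through
\[
\psi_T:=\frac{(1-\rho)T}{N}\qquad\mbox{and}\qquad\tau_T:=\frac{\sqrt T}{N}.
\]
A sequence of tunings is \emph{regular} if $N\ge T^\eta$ for some $\eta>0$ and all large $T$, $N/T\to0$, and $\psi_T$ stays in a compact subset of $(0,\infty)$. In that case $\delta\asymp N/T\to0$.

\subsection{Asymptotic variance}

For a stationary $\mu$-reversible chain $(X_n)$ with kernel $Q$, the asymptotic variance and the Dirichlet form are
\[
\Var_Q(h):=\lim_{n\to\infty}\frac1n\Var\Big[\sum_{i=1}^nh(X_i)\Big],\qquad
\cE_Q(g):=\frac12\E\big[\{g(X_1)-g(X_0)\}^2\big].
\]
The right spectral gap is the largest $\epsilon$ such that $\cE_Q(g)\ge\epsilon\Var_\mu[g]$ for all $g$. We rely on the standard variational formula \citep{KV1986,She2024}, in the form
\begin{equation}\label{eq.var}
\Var_Q(h)+\Var_\mu[h]=2\sup\big\{\Cov_\mu[h,g]^2:~g\in L^2(\mu),~\cE_Q(g)\le1\big\}.
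\end{equation}
By truncation, bounded $g$ suffice. We abbreviate $\cE_{\Pcpm}$ to $\cE_T$.

\subsection{Literature and assumptions}

For PMMH, conditions for finite asymptotic variance and bounds on it are given in \citet{AV2015}, \citet{DPDK2015}, \citet{DL2018}, \citet{ALPW2022} and \citet{She2024}. \citet{SDDP2021} obtains a large-$T$ weak limit. \citet{Pitt2026} tunes the number of particles jointly with an autoregressive parameter proposal, under parameter-independent Gaussian noise.

The closest work is \citet{DDP2018}. It introduces the scaling $1-\rho\propto N/T$, proves a central limit theorem for the error in the log-likelihood ratio, and shows that the $x$-component of CPM converges weakly to $\Pk$, however slowly $N$ grows. It also identifies the error in the score as a slowly mixing variable, and on that basis proposes $N\propto\sqrt T$. The test function in our lower bound is built on this insight. \citet{TKQV2016} reaches the same scaling for block updates under idealised assumptions on the noise and the proposal.

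Our assumptions concern only the individual weights, the posterior and the exact-likelihood kernel.

\begin{assumption}\label{ass.w}
The weights are positive, twice continuously differentiable in $\theta$, and in the domain of $L$. For each $r<\infty$, the functions $w_{t,\theta}$, $Lw_{t,\theta}$, $\dot w_{t,\theta}$ and $\nabla^2_\theta w_{t,\theta}$ are bounded in $L^r(\gamma)$, uniformly in $t$ and $\theta$. For some $\eta_0>0$,
\[
\sup_{t,\theta}\gamma(w_{t,\theta}^{-\eta_0})<\infty,\qquad\mbox{and}\qquad
\liminf_{T\to\infty}\inf_\theta\frac1T\sum_{t=1}^T\Var_\gamma[w_{t,\theta}]>0.
\]
\end{assumption}

\begin{assumption}\label{ass.post}
We have $\thetahat_T\to\theta_*\in\Theta$. The density $\pi_T$ converges locally uniformly to the density $\pi$ of $\mathsf N(0,\Sigma)$, and each of its moments stays bounded as $T\to\infty$. With the weights evaluated at $\theta_*$, the following limits exist:
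\begin{equation}\label{eq.limits}
\begin{gathered}
A:=\lim\frac1T\sum_t\gamma\{w_t(-L)w_t\},\qquad
\beta:=\lim\frac1T\sum_t\gamma(w_t\dot w_t),\\
\Gamma:=\lim\frac1T\sum_t\gamma\{\dot w_t(-L)^{-1}\dot w_t^\top\}.
\end{gathered}
\end{equation}
\end{assumption}

\begin{assumption}\label{ass.gap}
For all large $T$, the right spectral gap of $\PMH$ is at least some $\epsilon>0$.
\end{assumption}

Assumption \ref{ass.w} gives $A>0$ and, by Taylor's theorem, $\gamma(\dot w_{t,\theta})=0$. For independent and identically distributed data, the limits \eqref{eq.limits} exist almost surely. Assumption \ref{ass.gap} is the condition on $\PMH$ in \citet{She2024}, made uniform in $T$.

Throughout, $f:\R^d\to\R$ is a fixed continuous function of polynomial growth with $\pi(f)=0$, and
\[
b:=\int xf(x)\pi(x)\md x.
\]
The lower bound needs $b^\top\Gamma b>0$, which says that the weights depend on $\theta$ in the direction $b$. For a posterior mean, $f(x)=a^\top x$ and $b=\Sigma a$. Provided $\Gamma\ne0$, the condition then holds for every $a$ outside a proper subspace.

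Below, $c$ and $C$ are positive constants that do not depend on $T$ and may change from line to line.

\subsection{Example: logistic regression with a random intercept}

Suppose that subject $t$ supplies a fixed number of responses $y_{tj}\in\{-1,1\}$, with bounded covariates $s_{tj}\in\R^{d-1}$. Sampling the intercept from its prior gives
\[
w_{t,\theta}(z)\propto\prod_j\big[1+\exp\{-y_{tj}(s_{tj}^\top\theta_{1:d-1}+\theta_dz)\}\big]^{-1}.
\]
Let $\Theta$ be bounded, with $\theta_d$ bounded away from zero. Then $e^{-C(1+|z|)}\le w_{t,\theta}(z)\le C$, and the first two derivatives of $\log w_{t,\theta}(z)$ in $(\theta,z)$ are at most $C(1+z^2)$ in size. By compactness the variances of the weights are bounded below, so Assumption \ref{ass.w} holds.

Suppose further that the subjects are independent draws from the model at $\theta_*$, with non-singular Fisher information. Then $\Gamma\ne0$, since $\partial w_{t,\theta}/\partial\theta_d$ is not identically zero. Let $\Theta$ be a small ball about $\theta_*$, let the prior be smooth and positive on its closure, and let $\thetahat_T$ be the posterior mode. By the uniform law of large numbers, almost surely the Hessian of $-\log\pi_T$ eventually lies between $cI$ and $CI$, and Assumption \ref{ass.post} holds.

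By convexity there is then a fixed $s>0$ such that proposals from $x$ into the ball of radius $s$ about $x-x/(1\vee|x|)$ are accepted with probability at least $c$. Hence $\PMH(x,\cdot)$ and $\PMH(x',\cdot)$ overlap uniformly when $|x-x'|\le s$. The usual conductance argument for strongly log-concave targets \citep[e.g.,][]{ALPW2024} gives Assumption \ref{ass.gap}.

\section{Bounds on the asymptotic variance}

\subsection{Upper and lower bounds}

\begin{theorem}\label{thm.upper}
Let Assumptions \ref{ass.w}--\ref{ass.gap} hold. For any regular sequence of tunings there is a $C$ such that, for all large $T$ and all $h\in L^2(\pi_T)$,
\[
\Var_{\Pcpm}(h)\le C\Big(1+\frac{T}{N^2}\Big)\Var_{\pi_T}[h].
\]
\end{theorem}

The argument also underlies the exact limit, so we give it in Section \ref{sec.proof}. The converse, proved in Appendix \ref{app.lower}, places no restriction on the tuning.

\begin{theorem}\label{thm.lower}
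Let Assumptions \ref{ass.w} and \ref{ass.post} hold, and let $b^\top\Gamma b>0$. There are $c>0$ and $T_0$ such that, for all $T\ge T_0$, $N\ge1$ and $\rho\in[0,1)$,
\begin{equation}\label{eq.lower}
\Var_{\Pcpm}(f)\ge c\,e^{c\psi_T}\Big(1+\frac{T}{\psi_TN^2}\Big).
\end{equation}
If $\Var_{\pi_T}[f]$ is added to the left-hand side, the bound holds uniformly over all proposal densities $q_T(x,x')$, used with the corresponding Hastings ratio.
\end{theorem}

Since $e^{c\psi}/\psi\ge c$, the two theorems match. Moreover, \eqref{eq.lower} shows that a bounded asymptotic variance requires
\[
\frac cN\le1-\rho\le\frac{CN}{T}.
\]
The right-hand inequality keeps the acceptance rate away from zero. The left-hand one makes the auxiliary variables move fast enough for their effect on the parameter to average out. They are compatible only when $N\ge c\sqrt T$.

\subsection{Proof of Theorem \ref{thm.upper}}\label{sec.proof}

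For a bounded function $g(x,u)$, let $G(x):=\int g(x,u)\nu_x(\md u)$. We shall bound the Dirichlet form of $G$ under $\PMH$ in terms of $\cE_T(g)$. Stage 1 gives a rough bound on the dependence of $g$ on $u$. Stage 2 uses it to isolate the few linear functionals of $g$ that matter, and bounds these sharply. Stage 3 applies \eqref{eq.var}. The lemmas are proved in Appendix \ref{app.lemmas}.

We write $\xi=O_L(a)$ if, for every $r<\infty$, $\|\xi\|_r\le C_ra$ for all large $T$, uniformly in all other indices. For functions of $z$ the norm is that of $L^r(\gamma)$. For a family $k=(k_t)_{t\le T}$ of such functions, define
\[
\bar k_t(u):=\frac1N\sum_ik_t(u_{ti}),\qquad S[k]:=\sum_t\bar k_t,\qquad Y[k]:=S[k](U')-S[k](U).
\]
A real family $k$ is \emph{tame} if $k_t=O_L(1)$ and $(I-K)k_t=O_L(1-\rho)$.

\begin{lemma}\label{lem.tame}
Uniformly in $\theta$ and $\rho$, the families $w$ and $(-L)^{-1}\dot w$ are tame, and so is $\chi:=\delta(I-K)^{-1}\dot w$ when $\delta\le1$. If $k$ is tame then, for $j=2,4$,
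\[
v_j[k_t](z):=\int K(z,\md z')|k_t(z')-k_t(z)|^j=O_L(1-\rho).
\]
\end{lemma}

Take a regular sequence of tunings and fix $r_0<\infty$. Let $x_0,x_1,x_2\in\cX_T$ satisfy $|x_j-x_0|\le r_0$, and let $g_1,g_2$ be bounded real functions of $u$. \emph{All estimates in Stages 1 and 2 are uniform over these choices.} We drop the subscript $x_0$, so that $w$, $\chi$, $W$ and $\nu$ are evaluated there. Expectations and norms refer to $(U,U')\sim\PP:=\nu(\md u)\bK(u,\md u')$. Define
\begin{equation}\label{eq.H}
\begin{gathered}
D:=g_2(U')-g_1(U),\\
H^2:=\iint m(\md u)\bK(u,\md u')\{W_{x_1}(u)\wedge W_{x_2}(u')\}\{g_2(u')-g_1(u)\}^2.
\end{gathered}
\end{equation}

Three elementary facts will be used repeatedly.

First, the blocks are independent under $\PP$, and block $t$ has density $W_t=O_L(1)$ with respect to its law under $m\bK$. Thus $O_L$ bounds on functions of one block pass from $m\bK$ to $\PP$. The Marcinkiewicz--Zygmund inequality gives $\|\sum\xi_j\|_r^2\le C_r\sum\|\xi_j\|_r^2$ for independent centred variables and $r\ge2$. Applying it within blocks and then across them shows that if $a_t=O_L(\varsigma)$ then
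\begin{equation}\label{eq.MZ}
\bar a_t-\gamma(a_t)=O_L(\varsigma/\sqrt N),\qquad
S^\circ[a]:=S[a]-\nu(S[a])=O_L(\varsigma\sqrt{T/N}).
\end{equation}

Second, once $N\ge r/\eta_0$, the arithmetic--geometric mean inequality and Jensen's inequality give $m(W_t^{-r})\le\gamma(w_t^{-r/N})^N\le\gamma(w_t^{-\eta_0})^{r/\eta_0}$. Hence, at every parameter value,
\begin{equation}\label{eq.Wt}
W_t-1=O_L(N^{-1/2}),\qquad 1/W_t=O_L(1).
\end{equation}

Third, under $\nu$ each block is a mixture in which one uniformly chosen sample has law $w_t\gamma$ \citep[cf.][]{ADH2010}. For functions that are symmetric within blocks, we may therefore take all the $U_{ti}$ to be independent, with $U_{t1}\sim w_t\gamma$ and $U_{ti}\sim\gamma$ for $i\ge2$. We call this the \emph{independent representation}. It is valid for every $N$.

\medskip
\textbf{Stage 1}: We work in $L^p$ with $p<2$. This allows H\"older's inequality to absorb the rare values of $u$ at which the chain sticks.

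\begin{lemma}\label{lem.rough}
For each $p\in(1,2)$ and $j=1,2$,
\[
\|D\|_p+\|g_1-g_2\|_{L^p(\nu)}\le CH,\qquad
\|g_j-\nu(g_j)\|_{L^p(\nu)}\le C\delta^{-1/p}H.
\]
\end{lemma}

Fix $p\in(1,2)$ with $1/p-1/2<\eta/2$. As $\delta\ge c/T$, we have $N^{-1/2}\delta^{1/2-1/p}\to0$. Also $(N\delta)^{-1/2}\asymp\tau_T$. Put $\varepsilon:=\delta+\sqrt{\delta/N}$. For any $\xi(u)$ with $\nu(\xi)=0$, Lemma \ref{lem.rough} and H\"older's inequality give
\begin{equation}\label{eq.negl}
\begin{aligned}
\xi=O_L(\varepsilon)&~\Longrightarrow~\nu(\xi g_j)=o(1)H,\\
\xi=O_L(1/N)&~\Longrightarrow~\nu(\xi g_j)=o(\tau_T)H.
\end{aligned}
\end{equation}

\textbf{Stage 2}: To reach the accuracy needed in \eqref{eq.negl}, we linearise products.

\begin{lemma}\label{lem.product}
Let $\xi_1,\dots,\xi_n$ be independent and complex, with $\xi_j=O_L(\varrho/\sqrt n)$, $\sum_j|\E\xi_j|\le C$ and $\varrho\to0$. Then $\Pi:=\prod_j(1+\xi_j)$ satisfies $c\le|\E\Pi|\le C$ and
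\[
\Pi=\E[\Pi]\Big\{1+\sum_j(\xi_j-\E\xi_j)+O_L(\varrho^2)\Big\}.
\]
\end{lemma}

In particular, suppose that $cT^{-1/2}\le\varrho\to0$, $a_t=O_L(\varrho\sqrt{N/T})$ and $\gamma(a_t)=O(1/T)$. Put $\xi_t=\bar a_t/W_t$, so that $\E\xi_t=\gamma(a_t)$. By \eqref{eq.MZ} and \eqref{eq.Wt}, $\xi_t=O_L(\varrho/\sqrt T)$ and $\xi_t-\bar a_t=O_L(\varrho/\sqrt{NT})$. The centred sum of these independent differences is $O_L(\varrho/\sqrt N)$. Therefore
\begin{equation}\label{eq.Lambda}
\Lambda[a]:=\prod_t\Big(1+\frac{\bar a_t}{W_t}\Big)
=\nu(\Lambda[a])\big\{1+S^\circ[a]+O_L(\varrho^2+\varrho/\sqrt N)\big\},
\end{equation}
with $|\nu(\Lambda[a])|\le C$.

The functionals that matter are
\[
\ell_j[k]:=\nu\big(g_j\,S^\circ[(I-K)k]\big),\qquad j=1,2.
\]
The next result is the core of the paper. Part (i) says that, when tested against functions of $Y[k]$, the increment of an arbitrary function behaves like an affine function of these statistics.

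\begin{prop}\label{prop.core}
Let $k$ be tame and let $j\in\{1,2\}$. Then
\begin{enumerate}
\item[(i)] $\E[e^{\mi Y[k]}D]=\E[e^{\mi Y[k]}]\{\nu(g_2)-\nu(g_1)-\ell_1[w]+2\mi\ell_1[k]\}+o(1)H$;
\item[(ii)] $\ell_1[k]-\ell_2[k]=o(1)H$ and $|\ell_j[k]|+|\nu(g_2)-\nu(g_1)|\le CH$;
\item[(iii)] $\nu_{x_j}(g_j)=\nu(g_j)+(\delta\sqrt T)^{-1}(x_j-x_0)^\top\ell_j[\chi]+o(\tau_T)H$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq.MZ}, $S^\circ[(I-K)k]=O_L(\sqrt\delta)$. Lemma \ref{lem.rough} then gives $|\ell_1[k]-\ell_2[k]|\le C\sqrt\delta H$, which is the first claim in (ii).

Clipping $k_t$ to $[-N,N]$ changes it by $O_L(T^{-10})$, because $N\ge T^\eta$ and all its moments are bounded. The clipped family is tame, and $Y[k]$ and $S^\circ[(I-K)k]$ change by $O_L(T^{-9})$. By Lemma \ref{lem.rough}, it therefore suffices to prove (i) and (ii) when $|k_t|\le N$. In that case $|Ke^{\pm\mi k_t/N}|\ge\cos1>1/2$. Define
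\[
\varphi_t:=e^{-\mi k_t/N}Ke^{\mi k_t/N},\qquad
\Phi(u):=\prod_{t,i}\varphi_t(u_{ti}),\qquad
a_t:=\frac{K(w_te^{-\mi k_t/N})}{Ke^{-\mi k_t/N}}-w_t.
\]
Integrating out $U'$ gives the first identity below. Using the reversibility of $\bK$ and integrating out $U$, one block at a time, gives the second, in which $\Phi^*$ is the complex conjugate:
\begin{equation}\label{eq.fb}
\E[e^{\mi Y[k]}g_1(U)]=\nu(\Phi g_1),\qquad
\E[e^{\mi Y[k]}g_2(U')]=\nu(\Phi^*\Lambda[a]g_2).
\end{equation}
Taking $g_j=1$ shows that $\Phi$ and $\Phi^*\Lambda[a]$ both have mean $M:=\E[e^{\mi Y[k]}]$.

Taylor's theorem, and the Cauchy--Schwarz inequality for the covariance of $w_t$ and $e^{-\mi k_t/N}$ under $K(z,\cdot)$, give
\[
|N(\varphi_t-1)+\mi(I-K)k_t|\le\frac{v_2[k_t]}{2N},\qquad
|a_t+(I-K)w_t|\le\frac{2\sqrt{v_2[w_t]v_2[k_t]}}{N}.
\]
By Lemma \ref{lem.tame} both remainders are $O_L(\delta/N)=O_L(1/T)$. By \eqref{eq.MZ} they contribute only $O_L(\varepsilon)$ to $S^\circ$.

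In the independent representation, the $TN$ variables $\varphi_t(U_{ti})-1$ are $O_L(1/T)$, and $1/T\asymp\sqrt{\delta/(TN)}$. Their means are $O(1/T)$ for $i=1$ and $O(1/(TN))$ for $i\ge2$. So Lemma \ref{lem.product} applies to $\Phi$ with $\varrho=\sqrt\delta$, and \eqref{eq.Lambda} applies to $\Lambda[a]$ with the same $\varrho$. Hence $|M|\ge c$ and
\begin{align*}
\Phi&=M\{1-\mi S^\circ[(I-K)k]\}+O_L(\varepsilon),\\
\Phi^*\Lambda[a]&=M\{1+\mi S^\circ[(I-K)k]-S^\circ[(I-K)w]\}+O_L(\varepsilon).
\end{align*}
In the second line the prefactor first appears as $M^*\nu(\Lambda[a])$, and taking means shows that this equals $M+O(\varepsilon)$. Both remainders in the display have mean exactly zero. Substituting into \eqref{eq.fb}, applying \eqref{eq.negl} and replacing $\ell_2$ by $\ell_1$ proves (i).

The case $k=0$ of (i) reads $\E D=\nu(g_2)-\nu(g_1)-\ell_1[w]+o(1)H$. Combining this with the general case,
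\[
2\mi M\ell_1[k]=\E[e^{\mi Y[k]}D]-M\E D+o(1)H.
\]
Since $\|D\|_1\le CH$, we obtain $|\ell_1[k]|\le CH$. This applies to $k=w$, so $|\nu(g_2)-\nu(g_1)|\le CH$ as well. This completes (ii).

For (iii), note that $W_{x_j}/W=\Lambda[w_{x_j}-w]$ has mean one, and that
\[
w_{t,x_j}-w_t=T^{-1/2}(x_j-x_0)^\top\dot w_t+O_L(1/T).
\]
By \eqref{eq.MZ}, and \eqref{eq.Lambda} with $\varrho=N^{-1/2}$,
\begin{equation}\label{eq.shift}
W_{x_j}/W=1+T^{-1/2}(x_j-x_0)^\top S^\circ[\dot w]+O_L(1/N)=1+O_L(N^{-1/2}).
\end{equation}
Multiply by $g_j$ and integrate with respect to $\nu$. The identity $\dot w=\delta^{-1}(I-K)\chi$ and \eqref{eq.negl} give (iii).
\end{proof}

\textbf{Stage 3}: Let $H(x,x')$ denote \eqref{eq.H} with $(x_1,x_2)=(x,x')$, $g_1=g(x,\cdot)$ and $g_2=g(x',\cdot)$. Factorising the acceptance probability, as in \citet{DPDK2015} and \citet{She2024},
\begin{equation}\label{eq.factor}
\cE_T(g)\ge\frac12\iint q(x'-x)\{\pi_T(x)\wedge\pi_T(x')\}H(x,x')^2\,\md x\,\md x'.
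\end{equation}
Choose $r_0$ so that $\int_{|s|>r_0}q(s)\md s\le\epsilon/4$. We have $(\delta\sqrt T)^{-1}\le\tau_T/\psi_T$. Hence parts (ii) and (iii) of Proposition \ref{prop.core}, with $x_0=x$, give
\[
|G(x')-G(x)|\le C(1+\tau_T)H(x,x')\qquad\mbox{when }|x'-x|\le r_0.
\]
Longer jumps contribute at most $2(\epsilon/4)\Var_{\pi_T}[G]$ to $\cE_{\PMH}(G)$. By Assumption \ref{ass.gap},
\[
\epsilon\Var_{\pi_T}[G]\le\cE_{\PMH}(G)\le C(1+\tau_T)^2\cE_T(g)+\frac\epsilon2\Var_{\pi_T}[G],
\]
and so
\begin{equation}\label{eq.VarG}
\Var_{\pi_T}[G]\le C(1+\tau_T)^2\cE_T(g).
\end{equation}
Finally, $\Cov[h,g]=\Cov_{\pi_T}[h,G]$. The Cauchy--Schwarz inequality and \eqref{eq.var} complete the proof. $\square$

\subsection{The exact limit}

For $\psi>0$, put $\kappa^2:=2\psi A$. Let $X\sim\pi$, $X'-X\sim q$ and $R\sim\mathsf N(-\kappa^2/2,\kappa^2)$ be independent, and let $\alpha_\kappa$ be the corresponding acceptance probability. Define
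\begin{align*}
\alphabar_\kappa&:=\E[\alpha_\kappa],&
\Delta_\kappa&:=\inf_{\phi\in L^2(\pi)}\tfrac12\E\big[\alpha_\kappa\{R+\phi(X')-\phi(X)\}^2\big],\\
J_\kappa(x)&:=\E[\alpha_\kappa R\,|\,X=x],&
\zeta_\kappa&:=\pi\big(f\,(I-\Pk)^{-1}J_\kappa\big).
\end{align*}
These quantities involve only the $d$-dimensional chain $\Pk$. Appendix \ref{app.limit} shows that they are well defined, with $\Delta_\kappa>0$, and proves the following result.

\begin{theorem}\label{thm.limit}
Let Assumptions \ref{ass.w}--\ref{ass.gap} hold. For any regular sequence of tunings with $\psi_T\to\psi$,
\[
\Var_{\Pcpm}(f)=V(\psi,\tau_T)+o(1+\tau_T^2),
\]
where
\begin{equation}\label{eq.V}
V(\psi,\tau):=\Var_{\Pk}(f)
+\frac{2\tau^2}{\psi\alphabar_\kappa}\Big\{b^\top\Gamma b-\frac{(b^\top\beta)^2}{A}\Big\}
+\frac{2(\zeta_\kappa+\tau\,b^\top\beta)^2}{\Delta_\kappa}.
\end{equation}
All three terms are non-negative. If $f$ is odd then $\zeta_\kappa=0$.
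\end{theorem}

The last two terms come from two slowly varying features of the estimated log-likelihood: the error in its slope and the error in its level. The slope displaces the conditional posterior of the parameter. Changes in the level enter the acceptance probability. The two are linked through $\beta$, which is half the average gradient of the variance of the weights.

\subsection{Comparison with other results in the literature}

Theorem 4 of \citet{She2024} concerns correlated noise that does not depend on $\theta$. When successive log-noises are Gaussian with variance $\sigma^2$ and correlation $\rho$, its bound stays finite as long as $\sigma^2(1-\rho)$ is bounded. This is the analogue of a bounded $\psi_T$, and it places no lower limit on $N$. In our notation, parameter-independent weights have $\beta=0$ and $\Gamma=0$, and $\tau$ then disappears from \eqref{eq.V}. The threshold at $\sqrt T$ is thus entirely an effect of parameter dependence.

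The weak limit in \citet{DDP2018} accounts for the first term of \eqref{eq.V}. It is natural to expect that nothing else survives when $N\gg\sqrt T$. This is true for odd $f$ but false in general, since
\[
V(\psi,0)=\Var_{\Pk}(f)+2\zeta_\kappa^2/\Delta_\kappa.
\]
To see that the correction can be positive, let $n$ be the density of $R$, so that $n(-y)=e^yn(y)$. For $0<s<1$,
\[
\E[R(1\wedge se^R)]=\int_0^\infty y\,n(y)\{(1\wedge se^y)-s\}\md y>0.
\]
Hence $J_\kappa(0)>0$, and the bounded continuous function $f=J_\kappa$ has $\zeta_\kappa>0$. For this function, the weak limit underestimates the limiting asymptotic variance throughout the range $\sqrt T\ll N\ll T$.

\section{Tuning the correlated pseudo-marginal algorithm}

An iteration evaluates $TN$ weights, so the cost of reaching a given precision is proportional to
\[
\Cost_T(N,\rho):=TN\,\Var_{\Pcpm}(f).
\]
Call a sequence of tunings \emph{asymptotically optimal} if the ratio of its cost to $\inf_{N,\rho}\Cost_T$ tends to one.

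\begin{corollary}\label{cor.cost}
Let Assumptions \ref{ass.w}--\ref{ass.gap} hold, and let $b^\top\Gamma b>0$. Then
\[
\lim_{T\to\infty}T^{-3/2}\inf_{N\ge1,\ 0\le\rho<1}\Cost_T(N,\rho)
=C_*:=\min_{\psi,\tau>0}\frac{V(\psi,\tau)}{\tau}\in(0,\infty).
\]
For any asymptotically optimal sequence, $(\psi_T,\tau_T)$ stays in a compact subset of $(0,\infty)^2$, and all its limit points are minimisers. In particular $N\asymp T^{1/2}$ and $1-\rho\asymp T^{-1/2}$. By contrast, PMMH has $\inf_N\Cost_T(N,0)\ge cT^2$ for large $T$.
\end{corollary}

\begin{proof}
Define $C_*$ as the infimum for now. Given $(\psi,\tau)$, take $N=\lceil\sqrt T/\tau\rceil$ and $\rho=1-\psi N/T$. By Theorem \ref{thm.limit}, $T^{-3/2}\Cost_T\to V(\psi,\tau)/\tau$. So the upper limit of the normalised infimum is at most $C_*$.

By Theorem \ref{thm.lower},
\[
T^{-3/2}\Cost_T\ge ce^{c\psi_T}\Big(\frac1{\tau_T}+\frac{\tau_T}{\psi_T}\Big)\ge\frac{2ce^{c\psi_T}}{\sqrt{\psi_T}}.
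\]
This shows that $C_*>0$. Along an asymptotically optimal sequence it also confines first $\psi_T$, and then $\tau_T$, to compact subsets of $(0,\infty)$. Along any subsequence on which they converge to $(\psi,\tau)$, Theorem \ref{thm.limit} gives $T^{-3/2}\Cost_T\to V(\psi,\tau)/\tau\ge C_*$, and equality must hold.

When $\rho=0$, \eqref{eq.lower} gives $\Cost_T\ge cTNe^{cT/N}\ge c^2T^2$.
\end{proof}

For odd $f$, such as a posterior mean, we have $V=V_0+\tau^2V_1$, where
\[
V_0=\Var_{\Pk}(f),\qquad
V_1=2A\,b^\top\Gamma b\Big\{\frac{2(1-\omega)}{\kappa^2\alphabar_\kappa}+\frac{\omega}{\Delta_\kappa}\Big\},\qquad
\omega:=\frac{(b^\top\beta)^2}{A\,b^\top\Gamma b}\in[0,1].
\]
The minimum of $V/\tau$ over $\tau$ is $2\sqrt{V_0V_1}$, and it is attained where $V=2V_0$. For a given proposal $q$, the following is therefore asymptotically optimal:
\begin{itemize}
\item Choose $\kappa$ to minimise $\Var_{\Pk}(f)\{2(1-\omega)/(\kappa^2\alphabar_\kappa)+\omega/\Delta_\kappa\}$, and tie $\rho$ to $N$ by $1-\rho=\kappa^2N/(2AT)$.
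\item Choose $N\approx\sqrt{TV_1/V_0}$. This is the point at which the asymptotic variance is twice its value for $\sqrt T\ll N\ll T$.
\end{itemize}
Here $\kappa$ is the standard deviation of the limiting error in the log-likelihood ratio. Its optimal value depends on the weights only through the single number $\omega$. The form $V_0/\tau+\tau V_1$ of the cost justifies the kind of two-term cost model that \citet{DDP2018} fits empirically.

\section{Discussion}

We have shown that, for regular random-effects models, $N\asymp\sqrt T$ is the threshold for bounded asymptotic variances under CPM, and we have found the exact leading term of the optimal cost. The proof needs no spectral gap for the CPM kernel. A rough $L^p$ inequality removes the remainders, and the Dirichlet form controls the finitely many linear statistics that are left.

The results have three limitations. First, Assumption \ref{ass.w} asks for moment bounds that are uniform over the observations, which excludes some models with unbounded responses. Second, independence between blocks is essential to our argument, so correlated particle filters are not covered. Third, the lower bound concerns CPM with plain importance sampling and a single accept--reject decision. It does not apply to quasi-Monte Carlo estimators \citep{TKQV2016}, or to Gibbs samplers that update the random effects separately, which can have linear cost \citep{AZ2024}.

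\appendix

\section{Additional results for the proof of Theorem \ref{thm.upper}}\label{app.lemmas}

\subsection{Proof of Lemma \ref{lem.tame}}

The operator $k\mapsto K_sk-\gamma(k)$ has norm at most $e^{-s}$ on $L^2(\gamma)$ and at most $2$ on $L^\infty$. By Riesz--Thorin interpolation, its norm on $L^r$ is at most $2e^{-2s/r}$ for $r\ge2$. So $(-L)^{-1}=\int_0^\infty K_s\md s$ is bounded on centred functions in $L^r$. So too is $\delta(I-K)^{-1}=\delta\sum_{n\ge0}K_{n\delta}$, uniformly in $\delta\le1$. Also $\|(I-K)k\|_r\le\delta\|Lk\|_r\wedge2\|k\|_r$ and $\delta\wedge1\le2(1-\rho)$. The three families are therefore tame.

The bound on $v_j$ is immediate for the random refresh, and also when $\delta\ge1$. Consider the Crank--Nicolson move with $\delta<1$. Put $a:=\delta^{-1}(I-K)k_t=O_L(1)$, so that
\[
k_t=\gamma(k_t)+\delta a+k',\qquad k':=\delta\sum_{n\ge1}K_{n\delta}a.
\]
Gaussian integration by parts gives $|\nabla K_sa|\le(e^{2s}-1)^{-1/2}(K_sa^2)^{1/2}$. The function $(e^{2s}-1)^{-1/2}$ is decreasing and integrable on $(0,\infty)$, so $\nabla k'=O_L(1)$.

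We now use the rotation argument of Maurey and Pisier \citep{Pis1986}. For independent $Z,Z'\sim\gamma$, put $Z_s=Z\cos s+Z'\sin s$. Then $Z_s$ and $\md Z_s/\md s$ are independent, each with law $\gamma$. Integrating over $0\le s\le\arccos\rho$,
\[
\|k'(Z_{\arccos\rho})-k'(Z)\|_r\le C_r\arccos(\rho)\|\nabla k'\|_r\le C_r\sqrt\delta.
\]
The same bound holds for $k_t$, because $\delta a=O_L(\delta)$. The conditional Jensen inequality gives $v_j[k_t]=O_L(\delta^{j/2})$. $\square$

\subsection{Ratios of likelihood estimates}

The second assertion below is closely related to the central limit theorem in \citet{DDP2018}.

\begin{lemma}\label{lem.ratio}
In the setting of Section \ref{sec.proof}, $W_{x_j}(U)/W(U)$ and $W_{x_j}(U')/W(U)$ have bounded moments of each real order as $T\to\infty$. Moreover, $R_T:=\log\{W(U')/W(U)\}$ satisfies $R_T-Y[w]\to0$ in $L^2(\PP)$.
\end{lemma}

\begin{proof}
Let $\cB_t$ be the event that $W_t$ or $W_{t,x_j}$, evaluated at $U$ or at $U'$, differs from one by more than $N^{-1/4}$. By \eqref{eq.Wt}, Markov's inequality and $N\ge T^\eta$, this event has probability $O(T^{-r})$ for every $r$, under both $m\bK$ and $\PP$. The four variables and their reciprocals are $O_L(1)$. So $\cB_t$ contributes $O(T^{-2})$ to each single-block expectation below.

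Let $\xi_t:=W_{t,x_j}(U')/W_t(U)-1$. Then $\E\xi_t=0$, and
\[
\E[\xi_t^2;\cB_t^c]\le2\iint m(\md u)\bK(u,\md u')\{W_{t,x_j}(u')-W_t(u)\}^2\le\frac{C(\delta+1/T)}{N}\le\frac CT.
\]
For real $s$ we have $(1+\xi_t)^s\le1+s\xi_t+C_s\xi_t^2$ on $\cB_t^c$. Hence $\E[(1+\xi_t)^s]\le1+C_s/T$, and we multiply over $t$. The same argument applies with $U$ in place of $U'$.

Next let $\Xi_t:=W_t(U')-W_t(U)$ and $a_t:=\log\{W_t(U')/W_t(U)\}-\Xi_t$, so that $R_T-Y[w]=\sum_ta_t$. The second moment of $\Xi_t$ under $m\bK$ is $O(1/T)$, and $|a_t|\le2N^{-1/4}|\Xi_t|$ on $\cB_t^c$. So the second moment of $a_t$ is $o(1/T)$ under both laws. Since $a_t$ changes sign when $U$ and $U'$ are swapped,
\[
\E a_t=\iint W_t(u)\,a_t\,m(\md u)\bK(u,\md u')=-\frac12\iint\Xi_ta_t\,m(\md u)\bK(u,\md u')=o(1/T).
\]
The mean and variance of $\sum_ta_t$ therefore tend to zero.
\end{proof}

\subsection{Proof of Lemma \ref{lem.rough}}

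Draw $U^0\sim m$, and then draw $U^1,U^2,U^3$ independently from $\bK_{\delta/2}(U^0,\cdot)$. Any two of $U^1,U^2,U^3$ have joint law $m\bK$. Reweight the whole law by $W(U^1)$, so that $(U^1,U^2)$ and $(U^1,U^3)$ each have law $\PP$. For distinct $i,j\in\{1,2,3\}$, put
\[
D_{ij}:=g_2(U^j)-g_1(U^i),\qquad
\Omega_{ij}:=\{W_{x_1}(U^i)\wedge W_{x_2}(U^j)\}/W(U^1).
\]
Under the reweighted law, $\E[\Omega_{ij}D_{ij}^2]=H^2$, and $1/\Omega_{ij}=O_L(1)$ by Lemma \ref{lem.ratio}. By H\"older's inequality,
\[
\E|D_{ij}|^p\le H^p\,\E\big[\Omega_{ij}^{-p/(2-p)}\big]^{1-p/2}\le CH^p.
\]
Since $g_2(U^1)-g_1(U^1)=D_{12}-D_{32}+D_{31}$, the first claim follows.

For the second claim, let $\widetilde W_t$ be $W_t$ clipped to $[1/2,2]$, and let $\widetilde\nu$ be the probability measure proportional to $\prod_t\widetilde W_t\,m$. We have $\widetilde W_t=W_t$ on $\cB_t^c$, so $\nu\{(\widetilde W_t/W_t)^s\}=1+O(T^{-2})$ for each real $s$. Hence $\md\widetilde\nu/\md\nu$ has bounded moments of every real order. Write $\widetilde\E$ for expectation under $\widetilde\nu\bK$.

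Under $m\bK$, any functions $h_1,h_2$ of one block have $\{h_1(U)-h_2(U')\}^2$ of mean at least $(1-\rho^2)\Var_m[h_1]$. The density of that block under $\widetilde\nu$ varies by a factor of at most four, so
\begin{equation}\label{eq.maxcorr}
\widetilde\E[\{h_1(U)-h_2(U')\}^2]\ge\tfrac14(1-\rho^2)\Var_{\widetilde\nu}[h_1].
\end{equation}
This says exactly that the squared maximal correlation between the current and proposed block is at most $1-(1-\rho^2)/4$. For a collection of independent pairs, the maximal correlation between the two vectors is the largest of the maximal correlations of the pairs \citep{Wit1975}. Thus \eqref{eq.maxcorr} holds for functions of all the blocks.

We pass to $L^p$ by the extrapolation device of \citet{Mat1997}. Take $p<p_1<p_2<2$, let $c_0$ be a median of $g_1$ under $\widetilde\nu$, and put $h_j:=\mathrm{sign}(g_j-c_0)|g_j-c_0|^{p_1/2}$. Then $\{h_1(U)-h_2(U')\}^2\le4|D|^{p_1}$. As $h_1$ has median zero, $\widetilde\nu(h_1^2)\le2\Var_{\widetilde\nu}[h_1]$. By \eqref{eq.maxcorr} and two applications of H\"older's inequality,
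\[
\|g_1-c_0\|_{L^p(\nu)}\le C\|g_1-c_0\|_{L^{p_1}(\widetilde\nu)}
\le C\delta^{-1/p_1}\widetilde\E[|D|^{p_1}]^{1/p_1}
\le C\delta^{-1/p}\|D\|_{p_2}.
\]
The first claim bounds this by $C\delta^{-1/p}H$, which settles $j=1$. The bound on $g_1-g_2$ then settles $j=2$. $\square$

\subsection{Proof of Lemma \ref{lem.product}}

The bounds on $\E\Pi=\prod_j(1+\E\xi_j)$ hold because $\sum_j|\E\xi_j|\le C$ and $\max_j|\E\xi_j|\to0$. Put
\[
\xi_j^\circ:=\frac{\xi_j-\E\xi_j}{1+\E\xi_j},\qquad F(s):=\prod_j(1+s\xi_j^\circ),
\]
so that $\Pi=\E[\Pi]F(1)$. Let $r$ be an even integer and let $s$ be complex with $|s|\le1/\varrho$. When $|1+s\xi_j^\circ|^r$ is expanded, the linear terms have mean zero, so $\E|1+s\xi_j^\circ|^r\le1+C_r/n$. Thus $\|F(s)\|_r\le C_r$ on this disc.

By Cauchy's integral formula, the coefficient of $s^l$ in $F$ has $L^r$ norm at most $C_r\varrho^l$. Hence $F(1)=1+\sum_j\xi_j^\circ+O_L(\varrho^2)$. Finally, $\xi_j^\circ-(\xi_j-\E\xi_j)=O_L(\varrho^2/n)$. $\square$

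\section{Proof of Theorem \ref{thm.lower}}\label{app.lower}

Here $N$, $\rho$ and, until the last paragraph, the proposal density $q_T$ are arbitrary. We bound the acceptance rate and then insert two test functions into \eqref{eq.var}.

\medskip
\textbf{The acceptance rate.} Let $Z,Z'$ be independent copies of $W_{t,x}$ under $m$. By H\"older's inequality,
\[
\frac2N\Var_\gamma[w_{t,x}]=\E[(Z-Z')^2]\le\|Z-Z'\|_4\,\|\sqrt Z+\sqrt{Z'}\|_4\,\|\sqrt Z-\sqrt{Z'}\|_2.
\]
The first factor is $O(N^{-1/2})$ and the second is bounded, so $\Var_m[\sqrt{W_{t,x}}]\ge c\Var_\gamma[w_{t,x}]^2/N$. By Assumption \ref{ass.w} and Jensen's inequality, for every $x$,
\[
\langle\sqrt{W_x},\bK\sqrt{W_x}\rangle_m\le\prod_t\Big\{1-(1-\rho)\Var_m\big[\sqrt{W_{t,x}}\big]\Big\}\le e^{-c\psi_T}.
\]
As $\bK$ is a positive operator, $\langle\sqrt{W_x},\bK\sqrt{W_{x'}}\rangle_m$ obeys the same bound. A minimum is at most a geometric mean, so at stationarity
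\begin{equation}\label{eq.acc}
\E[\alpha_{\mathrm{cpm}}]\le e^{-c\psi_T}\iint\sqrt{\pi_T(x)q_T(x,x')\pi_T(x')q_T(x',x)}\,\md x\,\md x'\le e^{-c\psi_T}.
\end{equation}

\textbf{Linear statistics.} Let $k$ be tame and let $(U,U')\sim\nu_x\bK$, for any $x$. In the independent representation, $Y[k]$ is a sum of $TN$ independent terms, and
\begin{equation}\label{eq.meanY}
\E Y[k]=-\frac1N\sum_t\gamma\{w_{t,x}(I-K)k_t\}=O(\psi_T).
\end{equation}
By Lemma \ref{lem.tame}, the $j$th absolute moments of the terms sum to at most $C\psi_TN^{2-j}$ for $j=2,4$. Therefore
\begin{equation}\label{eq.momY}
\E[Y[k]^2]\le C(\psi_T+\psi_T^2),\qquad\E[Y[k]^4]\le C(\psi_T+\psi_T^4).
\end{equation}
The same representation shows that $\nu_x(S[k])$ equals $N^{-1}\sum_t\gamma(w_{t,x}k_t)$ plus a term free of $x$. Expanding about $x=0$ leaves a remainder $O(|x|^2/N)$. So, by Assumption \ref{ass.post}, at stationarity and uniformly in $N$ and $\rho$,
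\begin{equation}\label{eq.cov}
\Cov[f,S[k]]=\tau_T\Big\{\frac1T\sum_t\gamma(b^\top\dot w_{t,0}\,k_t)+o(1)\Big\}.
\end{equation}

\textbf{Two test functions.} Take $k_t=(-L)^{-1}b^\top\dot w_{t,0}$. Since $\dot w_{t,\theta}$ is uniformly Lipschitz in $\theta$ as an element of $L^2(\gamma)$, the expression in braces in \eqref{eq.cov} tends to $b^\top\Gamma b>0$. Also
\[
\cE_T(S[k])=\tfrac12\E[\alpha_{\mathrm{cpm}}Y[k]^2]\le C\psi_Te^{-c\psi_T}.
\]
For $\psi_T\le1$ this follows from the first bound in \eqref{eq.momY}. For $\psi_T>1$ it follows from the second bound, \eqref{eq.acc} and the Cauchy--Schwarz inequality.

The second test function is $f$ itself. We have $\Var_{\pi_T}[f]\to\pi(f^2)>0$ and
\[
\cE_T(f)\le2\|f\|_{L^4(\pi_T)}^2\E[\alpha_{\mathrm{cpm}}]^{1/2}\le Ce^{-c\psi_T}.
\]
Inserting each function, suitably normalised, into \eqref{eq.var} gives
\[
\Var_{\Pcpm}(f)+\Var_{\pi_T}[f]\ge ce^{c\psi_T}(1+\tau_T^2/\psi_T).
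\]

It remains to remove $\Var_{\pi_T}[f]$ for the random-walk proposal. This term is bounded, so it suffices to show that $\Var_{\Pcpm}(f)\ge c$. Let $f_T:=f-\pi_T(f)$, and let $X_0$, $X'$ and $X_1$ be the current, proposed and next values of $x$ at stationarity. Since $(1+s)/(1-s)\ge(1+s)/2$ on $[-1,1)$, the spectral theorem gives
\[
4\Var_{\Pcpm}(f)\ge\E[\{f_T(X_0)+f_T(X_1)\}^2]\ge\E\big[4f_T(X_0)^2\wedge\{f_T(X_0)+f_T(X')\}^2\big].
\]
The right-hand side does not involve $N$ or $\rho$. Its limit is positive, because $f$ is continuous and not identically zero and $q>0$. $\square$

\section{Proof of Theorem \ref{thm.limit}}\label{app.limit}

We pass to the limit in \eqref{eq.var}. Test functions give one inequality and weak compactness gives the other, following the pattern of two-scale convergence in homogenisation \citep{All1992}. The notation is that of Section \ref{sec.proof} with $x_0=0$. Vectors in $\R^{1+d}$ are indexed by $0,\dots,d$, and $B$ denotes a ball about the origin in $\R^d$.

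\subsection{The limiting problem}

Let $\bk_t:=(w_t,\chi_t^\top)^\top$ and $Y_T:=Y[\bk]$. Then
\[
\sM_T:=\frac1{T\delta}\sum_t\gamma\{\bk_t(I-K)\bk_t^\top\}\longrightarrow
\sM:=\begin{pmatrix}A&\beta^\top\\\beta&\Gamma\end{pmatrix}.
\]
Indeed, for $s>0$ we have $|s-(1-e^{-\delta s})/\delta|\le\delta s^2/2$ and $|\delta/(1-e^{-\delta s})-1/s|\le\delta$. By the spectral theorem, the blocks of $\sM_T$ are therefore within $O(\delta)$ of the averages in \eqref{eq.limits}, evaluated at $\thetahat_T$. Those averages are uniformly Lipschitz in $\theta$, by Assumption \ref{ass.w} and the self-adjointness of $L$. The matrix $\sM$ is positive semi-definite, and hence so is $\Gamma^\perp:=\Gamma-\beta\beta^\top/A$.

In the independent representation, $Y_T$ has covariance $2(T\delta/N)\sM_T+O(1/N)$, and its mean is given by \eqref{eq.meanY}. The fourth moments of its terms sum to $O(N^{-2})$. Lyapunov's theorem gives
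\[
Y_T\Rightarrow Y\sim\mathsf N\Big(-\psi\begin{pmatrix}A\\\beta\end{pmatrix},\,2\psi\sM\Big),
\]
and $Y_T$ is bounded in $L^4$. The coordinate $Y_0$ has the law of $R$, and we identify the two.

For a function $g$, put $D_T(x,x'):=g(x',U')-g(x,U)$. Then
\begin{equation}\label{eq.ET}
\begin{gathered}
\cE_T(g)=\frac12\iint q(x'-x)\,\E[\Omega_TD_T^2]\,\md x\,\md x',\\
\Omega_T:=\frac{\pi_T(x)W_x(U)\wedge\pi_T(x')W_{x'}(U')}{W(U)}.
\end{gathered}
\end{equation}
Let $\Omega(x,x',y):=\pi(x)\wedge\pi(x')e^{y_0}$. We claim that, for every $r$ and $B$,
\begin{equation}\label{eq.Omega}
\sup_{x,x'\in B}\|\Omega_T-\Omega(x,x',Y_T)\|_r\to0.
\end{equation}
By \eqref{eq.shift}, $W_x(U)/W(U)\to1$ in every $L^r$. The same holds at $U'$, because $\E[h(U')]=\E[e^{R_T}h(U)]$ for any $h\ge0$ and $e^{R_T}=O_L(1)$. Together with Lemma \ref{lem.ratio} and Assumption \ref{ass.post}, this gives convergence in probability. Since $\Omega_T=O_L(1)$ and $\Omega$ is bounded, \eqref{eq.Omega} follows.

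For $\phi:\R^d\to\R$ and $\lambda\in\R^{1+d}$, define
\[
\cE_\infty(\phi,\lambda):=\frac12\iint q(x'-x)\,\E\big[\Omega(x,x',Y)\{\phi(x')-\phi(x)+\lambda^\top Y\}^2\big]\,\md x\,\md x'.
\]
Thus $\cE_\infty(\phi,0)=\cE_{\Pk}(\phi)$. Because $\pi_T\to\pi$ in $L^1$, Assumption \ref{ass.gap} passes to the limit for bounded $\phi$. Since $1\wedge se^R\ge(1\wedge s)(1\wedge e^R)$, the kernel $\Pk$ then has a right spectral gap of at least $\epsilon\,\E[1\wedge e^R]$. Applying this to truncations of $\phi$ shows that $\cE_\infty(\phi,\lambda)<\infty$ implies $\phi\in L^2(\pi)$.

Set
\begin{align*}
\cN_T&:=\sup\{\Cov[f,g]:\cE_T(g)\le1\},\\
\cN(a_0,a_1)&:=\sup\{a_0\pi(f\phi)+a_1b^\top(\sM\lambda)_{1:d}:\cE_\infty(\phi,\lambda)\le1\}.
\end{align*}
In the next two subsections we show that, along any subsequence,
\begin{equation}\label{eq.goal}
\frac{(1,\tau_T)}{1+\tau_T}\to(a_0,a_1)\quad\Longrightarrow\quad\frac{\cN_T}{1+\tau_T}\to\cN(a_0,a_1).
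\end{equation}

\subsection{The lower limit}

Take $g(x,u)=\phi(x)+\lambda^\top S[\bk](u)$ with $\phi$ bounded. The last $d$ rows of $\sM_T$ are $T^{-1}\sum_t\gamma(\dot w_t\bk_t^\top)$. So \eqref{eq.cov} gives
\[
\frac{\Cov[f,g]}{1+\tau_T}\to a_0\pi(f\phi)+a_1b^\top(\sM\lambda)_{1:d}.
\]
By \eqref{eq.Omega} and the convergence of $Y_T$, the part of \eqref{eq.ET} over $B\times B$ converges to the corresponding part of $\cE_\infty(\phi,\lambda)$. The bound \eqref{eq.momY} holds for every $x$, so the remaining part is at most
\[
C\iint_{(B\times B)^c}\pi_T(x)q(x'-x)\,\md x\,\md x'.
\]
This is uniformly small when $B$ is large. Hence $\cE_T(g)\to\cE_\infty(\phi,\lambda)$. Bounded functions are dense in $L^2(\pi)$, so $\liminf\cN_T/(1+\tau_T)\ge\cN(a_0,a_1)$.

\subsection{The upper limit}

Choose bounded $g_T$ with $\cE_T(g_T)\le1$ and $\Cov[f,g_T]\ge\cN_T-1/T$. Pass to a subsequence along which $\cN_T/(1+\tau_T)$ attains its upper limit. Define
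\begin{gather*}
\phi_T(x):=\nu\{g_T(x,\cdot)\},\qquad G_T(x):=\nu_x\{g_T(x,\cdot)\},\\
\ell_T(x):=\nu\big\{g_T(x,\cdot)\,S^\circ[(I-K)\bk]\big\}\in\R^{1+d}.
\end{gather*}
Add a constant to $g_T$ so that $\phi_T$ integrates to zero over the unit ball.

\medskip
\textbf{Compactness.} By \eqref{eq.factor}, $H(x,x')$ is bounded in $L^2(B\times B)$ for each $B$. By Proposition \ref{prop.core}(ii), $\phi_T$ and $\ell_T$ are then bounded in $L^2(B)$, and $\ell_T(x)-\ell_T(x')\to0$ in $L^2(B\times B)$. Along a further subsequence, $\phi_T\to\phi$ and $\ell_T\to\ell$ weakly in every $L^2(B)$, where $\ell$ is a \emph{constant} vector. By Lemma \ref{lem.rough}, $D_T$ is bounded in $L^p(\md x\,\md x'\,\md\PP)$ on $B\times B$.

\medskip
\textbf{The limit of the increments.} Let $s\in\R^{1+d}$ and let $h(x,x')$ be bounded. Proposition \ref{prop.core}(i), with $k=s^\top\bk$, gives
\begin{equation}\label{eq.fourier}
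\iint_{B\times B}h\,\E[e^{\mi s^\top Y_T}D_T]\to
\E[e^{\mi s^\top Y}]\iint_{B\times B}h\,\{\phi(x')-\phi(x)-\ell_0+2\mi s^\top\ell\}.
\end{equation}
If $\sM s=0$ then $s^\top Y_T\to0$ in probability. The left-hand side then has the same limit as when $s=0$, which forces $s^\top\ell=0$. Hence $\ell=\psi\sM\lambda$ for some $\lambda$.

Gaussian integration by parts gives $\E[e^{\mi s^\top Y}\lambda^\top Y]=\E[e^{\mi s^\top Y}](-\ell_0+2\mi s^\top\ell)$. Put $D_\infty:=\phi(x')-\phi(x)+\lambda^\top Y$. Then \eqref{eq.fourier} says that
\begin{equation}\label{eq.weak}
\iint_{B\times B}\E[F(x,x',Y_T)D_T]\to\iint_{B\times B}\E[F(x,x',Y)D_\infty]
\end{equation}
whenever $F$ is a trigonometric polynomial in $(x,x',y)$.

Such polynomials are dense in $L^{p/(p-1)}$ of any finite Borel measure. For a bounded continuous $F$, the error of a given approximating polynomial under the law of $Y_T$ converges to its error under the law of $Y$. By H\"older's inequality and the $L^p$ bound on $D_T$, \eqref{eq.weak} extends to all bounded continuous $F$.

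\medskip
\textbf{The Dirichlet form.} Let $F$ be real and continuous, with compact support. Insert $D_T^2\ge2FD_T-F^2$ into \eqref{eq.ET}, with $F$ evaluated at $(x,x',Y_T)$. By \eqref{eq.Omega} and \eqref{eq.weak},
\[
1\ge\frac12\iint q(x'-x)\,\E[\Omega\,(2FD_\infty-F^2)]\,\md x\,\md x',
\]
where $F$ and $\Omega$ are now evaluated at $(x,x',Y)$. As $D_\infty$ is locally square-integrable, the supremum of the right-hand side over $F$ is $\cE_\infty(\phi,\lambda)$. So $\cE_\infty(\phi,\lambda)\le1$.

\medskip
\textbf{The covariance.} We have $(\delta\sqrt T)^{-1}=\{1+o(1)\}\tau_T/\psi$. By Proposition \ref{prop.core}(iii), therefore,
\[
\frac{G_T(x)}{1+\tau_T}\to a_0\phi(x)+a_1x^\top(\sM\lambda)_{1:d}
\]
weakly in every $L^2(B)$. The left-hand side has bounded variance under $\pi_T$ by \eqref{eq.VarG}. It is also bounded in $L^2$ of the unit ball, so it is bounded in $L^2(\pi_T)$. The integral of $f^2\pi_T$ outside $B$ is uniformly small when $B$ is large. Hence
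\[
\frac{\Cov[f,g_T]}{1+\tau_T}=\frac{\Cov_{\pi_T}[f,G_T]}{1+\tau_T}\to a_0\pi(f\phi)+a_1b^\top(\sM\lambda)_{1:d}\le\cN(a_0,a_1).
\]
This proves \eqref{eq.goal}.

\subsection{Evaluation of the limit}

By homogeneity, $\cN(a_0,a_1)^2$ is the supremum over $(\phi,\lambda)$ of
\begin{equation}\label{eq.quad}
2a_0\pi(f\phi)+2a_1b^\top(\sM\lambda)_{1:d}-\cE_\infty(\phi,\lambda).
\end{equation}
Write $Y_{1:d}=\beta R/A+Y^\perp$, where $Y^\perp\sim\mathsf N(0,2\psi\Gamma^\perp)$ is independent of $R$. Change variables to $v:=\lambda_{1:d}$ and $\mu:=\lambda_0+\beta^\top v/A$. Then
\[
\lambda^\top Y=\mu R+v^\top Y^\perp,\qquad(\sM\lambda)_{1:d}=\mu\beta+\Gamma^\perp v.
\]
The law of $(X,X',R)$, weighted by $\alpha_\kappa$, is invariant under $(x,x',y)\mapsto(x',x,-y)$. It follows that $\pi(J_\kappa)=0$, so that $\zeta_\kappa$ is well defined, and that
\[
\cE_\infty(\phi,\lambda)=\cE_{\Pk}(\phi)-2\mu\,\pi(J_\kappa\phi)+\tfrac12\mu^2\E[\alpha_\kappa R^2]+\psi\alphabar_\kappa v^\top\Gamma^\perp v.
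\]

For centred $h$, put
\[
\|h\|_{-1}^2:=\pi\{h(I-\Pk)^{-1}h\}=\sup_\phi\{2\pi(h\phi)-\cE_{\Pk}(\phi)\}.
\]
Taking $\mu=1$ and $v=0$ above shows that $\Delta_\kappa=\frac12\E[\alpha_\kappa R^2]-\|J_\kappa\|_{-1}^2$. We have $\Delta_\kappa>0$ because, under the weighted law, $R$ has positive conditional variance given $(X,X')$.

Maximising \eqref{eq.quad} over $v$ and $\phi$ leaves
\[
\frac{a_1^2\,b^\top\Gamma^\perp b}{\psi\alphabar_\kappa}+\|a_0f+\mu J_\kappa\|_{-1}^2+2a_1\mu\,b^\top\beta-\tfrac12\mu^2\E[\alpha_\kappa R^2].
\]
Maximising over $\mu$ then gives
\[
\cN(a_0,a_1)^2=a_0^2\|f\|_{-1}^2+\frac{a_1^2\,b^\top\Gamma^\perp b}{\psi\alphabar_\kappa}+\frac{(a_0\zeta_\kappa+a_1b^\top\beta)^2}{\Delta_\kappa}.
\]
This is a quadratic form in $(a_0,a_1)$. Every subsequence has a further subsequence to which \eqref{eq.goal} applies, so $\cN_T^2=\cN(1,\tau_T)^2+o(1+\tau_T^2)$. By \eqref{eq.var},
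\[
\Var_{\Pcpm}(f)=2\cN_T^2-\Var_{\pi_T}[f]\qquad\mbox{and}\qquad\Var_{\Pk}(f)=2\|f\|_{-1}^2-\pi(f^2),
\]
which yields \eqref{eq.V}.

Finally, $\pi$ and $q$ are symmetric, so $J_\kappa$ and $(I-\Pk)^{-1}J_\kappa$ are even. Hence $\zeta_\kappa=0$ when $f$ is odd. $\square$

\end{document}
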